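# Automorphisms of sofic shifts and outer automorphisms of the Higman–Thompson groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belk, Bleak, Cameron and Olukoya identified the automorphism group of the full $n$-shift, modulo the shift, with the Lipschitz subgroup $\mathcal L_n$ of $\operatorname{Out}(G_{n,n-1})$. We show that for every sofic shift $Y$, irreducible or not, both $\operatorname{Aut}(Y)$ and $\operatorname{Aut}(Y)/\langle\sigma\rangle$ embed in $\operatorname{Out}(G_{n,r})$ for all $1\le r<n$. We also determine how far beyond $\mathcal L_n$ one has to go: $\mathcal L_n$ does not contain all these groups, but every larger subgroup of $\operatorname{Out}(G_{n,n-1})$ does. In particular, $\mathcal L_n$ is a maximal residually finite subgroup.

## 1. Introduction

The main theorem of [1] places the automorphism group of a full shift inside the outer automorphism group of a Higman–Thompson group. It states that $\operatorname{Aut}(X_n^{\mathbb Z})/\langle\sigma\rangle$ is isomorphic to the Lipschitz subgroup $\mathcal L_n$ of the transducer group $\mathcal O_n\cong\operatorname{Out}(G_{n,n-1})$. There the shift is full, and its alphabet dictates the Higman–Thompson group. Our first result removes both restrictions.

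Sofic shifts are two-sided and non-empty, and are not assumed irreducible. As in [1], we identify $\operatorname{Out}(G_{n,r})$ with a subgroup $\mathcal O_{n,r}$ of $\mathcal O_n$, and put $\mathcal L_{n,r}=\mathcal L_n\cap\mathcal O_{n,r}$.

**Theorem 1.1.** *Let $Y$ be a sofic shift and let $1\le r<n$. Then $\operatorname{Aut}(Y)$ and $\operatorname{Aut}(Y)/\langle\sigma\rangle$ embed in $\operatorname{Out}(G_{n,r})$, by embeddings which lift to $\operatorname{Aut}(G_{n,r})$.*

The images cannot always lie in $\mathcal L_n$, because $\mathcal L_n$ is residually finite and $\operatorname{Aut}(Y)$ need not be. However, any one additional transducer is enough.

**Theorem 1.2.** *For every $T\in\mathcal O_n\setminus\mathcal L_n$, the embeddings of Theorem 1.1 can be chosen with image in $\langle\mathcal L_{n,1},\,T\mathcal L_{n,1}T^{-1}\rangle$. For a group $H$ with $\mathcal L_{n,r}\le H\le\mathcal O_{n,r}$, the following are equivalent:*

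*(a) $H\ne\mathcal L_{n,r}$;*

*(b) $\operatorname{Aut}(Y)$ embeds in $H$ for every sofic shift $Y$;*

*(c) $\operatorname{Aut}(Y)/\langle\sigma\rangle$ embeds in $H$ for every sofic shift $Y$;*

*(d) $H$ is not residually finite.*

In [1] it is proved that $\mathcal L_{n,r}$ has infinite index in $\mathcal O_{n,r}$. Theorem 1.2 strengthens this.

**Corollary 1.3.** *The group $\mathcal L_{n,r}$ is a maximal residually finite subgroup of $\mathcal O_{n,r}$. It is its own normaliser there, and has infinite index in every larger subgroup.*

The method also applies to the mapping class group of a shift, that is, its group of flow equivalences up to isotopy.

**Corollary 1.4.** *For every sofic shift $Y$, the groups $\operatorname{Aut}(Y)$ and $\operatorname{Aut}(Y)/\langle\sigma\rangle$ embed in the mapping class group of every infinite irreducible shift of finite type.*

The closest earlier result is due to Olukoya [14], who embeds the automorphism group of every *full* shift in $\operatorname{Aut}(G_{n,r})$ and $\operatorname{Out}(G_{n,r})$. That result uses the marker method of Kim and Roush [9], whose theorem also starts from a full shift. Boyle and Chuysurichay [5] embed $\operatorname{Aut}(Y)/\langle\sigma\rangle$ in the mapping class group of an irreducible shift of finite type *flow equivalent to $Y$*. They ask whether the mapping class groups themselves all embed in one another, and the same question for the groups $\mathcal O_n$ is raised in [13]. Corollary 1.4 handles the subgroups arising from cross sections, but we do not settle these two questions.

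### An outline of the argument

Everything passes through one group, $\operatorname{Loc}_2$, of bijections of the set of non-empty binary words which are given in both directions by local rules.

In Section 4 we embed $\operatorname{Aut}(Y)$ in $\operatorname{Loc}_2$. The key observation is that every shift of finite type is a direct factor of one with trivial Bowen–Franks group. The automorphisms then act on a language which Franks' theorem allows us to identify with the set of binary words.

In Section 5 we embed $\operatorname{Loc}_2$ in the commutator subgroup of the analogous group over an infinite alphabet. In Section 6 we show that every commutator there is a product of maps, each preserving some weighted length. Finally, ordinary length and the length of the output of $T$ together suffice to simulate all weighted lengths.

Several of the tools are borrowed. Markers were used in $\mathcal O_n$ by Olukoya [13]. Salo [16] obtained mapping classes from actions on finite words placed between markers. The row and column moves are those of Franks [8] and Boyle [3]. Their connection with algebraic $K$-theory is the theme of [7].

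## 2. Transducers and flow equivalence

Maps act on the right, and products are read from left to right. We put $X_n=\{0,\dots,n-1\}$. For an alphabet $\Sigma$, we write $\Sigma^*$ for the set of finite words and $\Sigma^+$ for the non-empty ones. A *circular word* $[w]$ is the rotation class of a non-empty word $w$.

A transducer is *synchronizing at level $k$* if its state is determined by the last $k$ letters read, and *strongly synchronizing* if this holds for some $k$. We use the following results of [2] and [1, Sections 4 and 6].

**Theorem 2.1.** *(a) The group $\operatorname{Aut}(G_{n,r})$ consists of the homeomorphisms of $\{1,\dots,r\}\times X_n^{\mathbb N}$ which, together with their inverses, are induced by finite strongly synchronizing transducers. Taking the core of the minimal transducer gives an epimorphism onto $\mathcal O_{n,r}$ with kernel $G_{n,r}$. The group $\mathcal O_{n,1}$ lies in each $\mathcal O_{n,r}$ and is normal in $\mathcal O_n$.*

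*(b) The group $\mathcal O_n$ acts faithfully on circular words, where $[w]T$ is the output of the unique circuit of $T$ labelled $w$. The subgroup preserving length is $\mathcal L_n$.*

By (b), the group $\mathcal L_n$ is residually finite.

Graphs are finite and directed, with loops and multiple edges allowed. We use the same letter for a graph $A$ and its adjacency matrix, and write $Y_A$ for its edge shift. To *eliminate* a vertex without loops is to delete it and add an edge $ee'$ for each edge $e$ entering it and each edge $e'$ leaving it. This gives a bijection of closed paths up to rotation.

**Theorem 2.2.** *(a) (Krieger [10]; see also [17].) Every sofic shift $Y$ is a factor of a shift of finite type, its future cover, to which each automorphism of $Y$ lifts uniquely as an automorphism.*

*(b) (Franks [8].) If $A$ is irreducible and $\det(I-A)=-1$, then $Y_A$ is flow equivalent to the full $2$-shift.*

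*(c) (Parry–Sullivan, Williams.) Every flow equivalence between edge shifts of irreducible graphs acts on periodic orbits as a composition of eliminations, inverses of eliminations, and graph isomorphisms.*

We recall how (c) follows from the usual statements. A flow equivalence is isotopic to one induced by a conjugacy between the return maps to two clopen cross sections ([15], [4, Theorem 4.1]). In a higher block presentation, such a return map is obtained by eliminating the vertices outside the cross section, which carry no cycle. A conjugacy is a composition of splittings and amalgamations [11, Theorem 7.1.2]. The two graphs in a splitting arise by eliminating one or the other side of a bipartite graph.

## 3. Local bijections

### 3.1. The connection to transducers

**Definition.** Let $L,L'$ be sets of non-empty words over finite alphabets. A map $f:L\to L'$ is *local, of radius $k\ge1$*, if there is a word-valued function $\lambda$, its *rule*, with the following property. For every $w=w_1\cdots w_m\in L$,
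$$wf=\lambda_1(w)\cdots\lambda_m(w),\qquad \lambda_i(w)=\lambda(w_{i-k}\cdots w_{i+k}),$$
and no $k$ consecutive words $\lambda_i(w)$ are all empty. Here $w_j$ is a blank symbol if $j\notin[1,m]$.

A *local bijection* is a local map with a local inverse. Local maps are closed under composition, since a bounded window of $wf$ is determined by a bounded window of $w$. So the local bijections of $L$ form a group $\operatorname{Loc}(L)$. We put $\operatorname{Loc}_2=\operatorname{Loc}(X_2^+)$. Changing or extending a local map on finitely many words leaves it local, as one sees by increasing the radius.

Let $f\in\operatorname{Loc}(X_n^+)$. Applying its rule to an infinite word gives the limit of the images of the prefixes of that word. Thus $\operatorname{Loc}(X_n^+)$ acts on $X_n^{\mathbb N}$. The action of $f$ is induced by the transducer which remembers the last $2k$ letters and writes $\lambda_i$ on reading letter $i+k$. This transducer is strongly synchronizing, and the same construction applies to $f^{-1}$.

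Acting on each of $r$ copies of $X_n^{\mathbb N}$, we obtain homomorphisms
$$\operatorname{Loc}(X_n^+)\longrightarrow\operatorname{Aut}(G_{n,r})\longrightarrow\mathcal O_{n,r},\qquad f\longmapsto T_f. \tag{1}$$
The core $T_f$ does not depend on $r$, so it lies in $\mathcal O_{n,1}$. It acts on circular words by applying $\lambda$ cyclically.

Let $|\Sigma|\ge2$. If neither of $x,y\in\Sigma^+$ is a prefix of the other, the *prefix swap* $(x\ y)$ exchanges $xw$ and $yw$ for all $w\in\Sigma^*$. Suffix swaps are defined symmetrically. Let $\mathcal V(\Sigma)\le\operatorname{Loc}(\Sigma^+)$ be generated by all prefix and suffix swaps.

The product $(x\ y)\prod_{a\in\Sigma}(xa\ \,ya)$ moves only $x$ and $y$. Two comparable words are both incomparable with some third word. Hence $\mathcal V(\Sigma)$ contains all finitely supported permutations of $\Sigma^+$.

**Lemma 3.1.** *The kernel of $f\mapsto T_f$ is $\mathcal V(X_n)$.*

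*Proof.* Swaps lie in the kernel. Note also that prefix swaps generate $G_{n,1}$. Indeed, an element of $G_{n,1}$ is given by a bijection between complete prefix codes. After permuting the second code, we may assume that it maps some $n$ siblings, in order, to $n$ siblings. Both codes can then be shortened, and we use induction.

Suppose $T_f=1$. By Theorem 2.1(a), after multiplying by prefix swaps we may assume that $f$ fixes every infinite word. Let $w$ have a suffix $s$ of length $2k$, and put $w'=\lambda_1(w)\cdots\lambda_{|w|-k}(w)$. For every infinite word $y$, the word $wy=(wy)f$ consists of $w'$ followed by a word depending only on $s$ and $y$. Therefore
$$w=w'e,\quad\text{where $e$ depends only on $s$.} \tag{2}$$
Taking $w=s$ shows that $e$ is a suffix of $s$.

The last $k$ outputs of the rule on $w$ also depend only on $s$. Hence $(xs)f=x(sf)$ for all $x\in X_n^*$. Since $f$ is bijective, the words $sf$ form a complete suffix code. By the first paragraph, $f$ agrees on all long words with a product of suffix swaps. What remains is finitely supported. ∎

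**Lemma 3.2.** *Each $f\in\operatorname{Loc}(X_n^+)$ gives a flow equivalence of $X_n^{\mathbb Z}$ which sends the orbit of $x$ to the orbit of $y=\cdots\lambda_{-1}(x)\lambda_0(x)\lambda_1(x)\cdots$.*

*Proof.* Index $y$ so that $\lambda_0(x)$ starts at $0$. Let $\phi_x:\mathbb R\to\mathbb R$ map $[i,i+1]$ linearly onto the possibly degenerate interval occupied by $\lambda_i(x)$. The formula
$$[x,t]\longmapsto\Big[y,\ \frac1{k+1}\int_t^{t+k+1}\phi_x\Big]$$
defines a continuous map of the mapping torus. Its second coordinate is strictly increasing in $t$.

Compose it, in either order, with the map defined by $f^{-1}$. The composite rule is a rule for the identity, so by (2) it copies its input with a locally determined delay. The composite map therefore has the form $[x,t]\mapsto[x,\psi_x(t)]$, where $(\psi_x)$ is a shift-equivariant family of increasing homeomorphisms of $\mathbb R$. Such a map is bijective, and the lemma follows. ∎

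### 3.2. Markers

A set $\mathcal C\subseteq X_n^+$ is *non-overlapping* if distinct occurrences of its elements in a word never share a position. Let $\Sigma\subseteq\mathcal C$ be finite, and regard it as an alphabet. A *$\Sigma$-run* in a word is a maximal sequence of adjacent occurrences of elements of $\Sigma$. For $f\in\operatorname{Loc}(\Sigma^+)$, let $\hat f$ apply $f$ to every $\Sigma$-run and leave the other letters alone.

**Lemma 3.3.** *The map $f\mapsto\hat f$ is a homomorphism into $\operatorname{Loc}(X_n^+)$. If $\Sigma\ne\mathcal C$, then $f\mapsto T_{\hat f}$ is injective.*

*Proof.* The map $\hat f$ is local. A new occurrence of an element of $\Sigma$ in $w\hat f$ could not meet a replaced run, so it would already have occurred between the runs of $w$. Thus the runs of $w\hat f$ are exactly the images of the runs of $w$. This gives the first assertion.

If $z\in\mathcal C\setminus\Sigma$ and $w\in\Sigma^+$, then $[zw]T_{\hat f}=[z(wf)]$, and $[zw]$ determines $w$. This gives the second. ∎

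Taking one-letter words, we get compatible inclusions $\operatorname{Loc}(\Sigma^+)\le\operatorname{Loc}(\Sigma_1^+)$ for finite alphabets $\Sigma\subseteq\Sigma_1$. For a countably infinite alphabet $\Omega$, put
$$\operatorname{Loc}_\Omega=\bigcup_{\Sigma\subset\Omega\text{ finite}}\operatorname{Loc}(\Sigma^+).$$
This group contains the finitely supported permutations of $\Omega$, acting letter by letter. The subgroups belonging to disjoint alphabets commute.

## 4. From sofic shifts to $\operatorname{Loc}_2$

### 4.1. Networks

A *network* $\mathcal A$ is a graph with two distinguished vertices: a *source*, which no edge enters, and a *sink*, which no edge leaves. The other vertices are *inner*. Its matrix is
$$M(\mathcal A)=\begin{pmatrix}A-I&\beta\\ \alpha&c\end{pmatrix}.$$
Here $A$ is the graph on the inner vertices, $\alpha$ counts edges from the source to them, $\beta$ counts edges from them to the sink, and $c$ counts *direct* edges from source to sink.

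Let $L(\mathcal A)$ be the set of paths from source to sink, regarded as words in the edges, and put $\operatorname{Loc}(\mathcal A)=\operatorname{Loc}(L(\mathcal A))$. The network is *trim* if every vertex lies on such a path. Its *determinant* is $\det(I-A)$. When this is $\pm1$, its *value* is the integer
$$c+\alpha(I-A)^{-1}\beta=\det M(\mathcal A)/\det(A-I).$$

Let $e:i\to j$ be an edge with $i\ne j$. There are two *moves* along $e$.

* If $j$ is inner, the row move $R_{ij}$ replaces $e$ by edges $ee'$, one for each $e'$ leaving $j$. It adds row $j$ of the matrix to row $i$.
* If $i$ is inner, the column move $C_{ij}$ replaces $e$ by edges $e'e$, one for each $e'$ entering $i$. It adds column $i$ to column $j$.

A move preserves determinant and value, and regrouping edges gives a local bijection between the two languages. The same moves make sense for graphs without source and sink.

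Eliminating an inner vertex amounts to making row moves along all edges entering it, then column moves along all edges leaving it, and discarding the now isolated vertex. So eliminations also give local bijections and preserve determinant and value.

A *petal of type $(i,j)$*, where $i,j\ge1$ and $ij\ge2$, is an inner vertex whose only edges are two loops $0,1$, together with $i$ edges from the source and $j$ edges to the sink. Adding a petal changes the sign of the determinant and lowers the value by $ij$.

Label its $i$ incoming edges by a complete binary prefix code, and its $j$ outgoing edges by a complete binary suffix code. Reading labels maps the paths through the petal injectively to $X_2^*$. It misses $i(j-1)+(i-1)=ij-1$ words, one of which is empty. Thus:

$(*)$ *The paths through a petal of type $(i,j)$ are in local bijection with the complement of $ij-2$ words in $X_2^+$, by a map which copies the loops.*

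Call a network *balanced* if it has determinant $-1$ and value $0$. Let $\mathcal A$ have source $\iota$ and sink $\tau$. Its *closure* $\overline{\mathcal A}$ is obtained by making $\iota$ and $\tau$ inner and adding:

* two loops at each of $\iota$ and $\tau$, and one edge $\tau\to\iota$;
* a new source, with two edges to each of $\iota$ and $\tau$;
* a new sink, with one edge from each of $\iota$ and $\tau$.

A local bijection $f:L(\mathcal A)\to L(\mathcal B)$ induces a local bijection $\bar f:L(\overline{\mathcal A})\to L(\overline{\mathcal B})$, by applying $f$ to each maximal subpath of old edges. The assignment $f\mapsto\bar f$ is injective and respects composition.

**Lemma 4.1.** *If $\mathcal A$ is trim and balanced, there is a local bijection $L(\overline{\mathcal A})\to X_2^+$. Consequently $\operatorname{Loc}(\mathcal A)$ embeds in $\operatorname{Loc}_2$ for every trim network of determinant $\pm1$.*

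*Proof.* The inner graph $\bar A$ of $\overline{\mathcal A}$ is irreducible. The Schur complement of $I-\bar A$ on $\{\iota,\tau\}$ is
$$\begin{pmatrix}-1&0\\-1&-1\end{pmatrix}.$$
It has determinant $1$, and the entries of its inverse sum to $-1$. So $\overline{\mathcal A}$ has determinant $-1$ and value $-2$.

By Theorem 2.2(b) and (c), eliminations and their inverses turn $\bar A$ into one vertex with two loops. Perform them on the network, giving each newly created vertex no edges from the source or to the sink. We arrive at a network with $\alpha=i$, $\beta=j$ and $c-ij=-2$. This is a petal together with $ij-2$ direct edges, so $(*)$ gives the required bijection.

For the second assertion, add petals and direct edges until the network is balanced, and let $\operatorname{Loc}(\mathcal A)$ fix the new paths. ∎

### 4.2. Removing the Bowen–Franks group

**Lemma 4.2.** *For every graph $A$ containing a cycle there is an irreducible graph $C$, with $Y_C$ infinite, such that $\det(I-A\otimes C)=1$.*

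*Proof.* Choose $\chi\in\mathbb Z[t]$, of degree $m\ge1$ and with constant term $q>0$, which vanishes at all non-zero eigenvalues of $A$. Put
$$a=Nq(t+\dots+t^m),\qquad b=a^2-2a+2Nt\chi.$$
The polynomial $b$ has no constant or linear term and has degree at most $2m$. For large $N$ its coefficients in degrees $2,\dots,2m$ are positive, because $a^2$ dominates.

Let $C$ be the graph described by the polynomial matrix
$$\begin{pmatrix}a&t\\ b/t&a\end{pmatrix}.$$
It has two main vertices, and each monomial $t^l$, counted with multiplicity, gives a path of length $l$ through new vertices. Taking the Schur complement on the main vertices gives
$$\det(I-tC)=(1-a)^2-b=1-2Nt\chi(t).$$
This equals $1$ at every eigenvalue $\mu$ of $A$. Hence $\det(I-A\otimes C)=\prod_\mu\det(I-\mu C)=1$. ∎

**Proposition 4.3.** *For every sofic shift $Y$, the group $\operatorname{Aut}(Y)$ embeds in $\operatorname{Loc}_2$.*

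*Proof.* By Theorem 2.2(a) we may assume $Y=Y_A$. Take $C$ from Lemma 4.2, and let $Z=Y_A\times Y_C=Y_{A\otimes C}$. Choose $p$ so that the finite set $P$ of points fixed by $\sigma^p$ meets every irreducible component of $Z$.

Present $Z$ by the graph $B$ whose vertices are its words of length $p$. This does not change the non-zero eigenvalues, so $\det(I-B)=1$. In particular, no component of $B$ is a single cycle. The orbits in $P$ form vertex-disjoint simple cycles of $B$. Call an edge *free* if it lies on none of these cycles.

Let $Z_P$ be the set of points outside $P$ that are asymptotic in each direction to a point of $P$. Represent the orbit of such a point by the path from its first free edge to its last. This identifies $Z_P/\langle\sigma\rangle$ with $L(\mathcal A)$, where $\mathcal A$ has inner graph $B$ and the following further edges. For each free edge $e:i\to j$ there is:

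* a copy of $e$ from the source to $j$, if $i$ lies on a cycle of $P$;
* a copy of $e$ from $i$ to the sink, if $j$ lies on a cycle of $P$;
* a direct copy of $e$, if both $i$ and $j$ do.

Every finite path of $B$ extends in both directions, through a free edge, to a cycle of $P$. So $\mathcal A$ is trim and $Z_P$ is dense in $Z$.

An automorphism $g$ of $Z$ preserves $P$, and so permutes $L(\mathcal A)$. Suppose $g$ and $g^{-1}$ are block codes of radius $R$. The first free edge of $z\in Z_P$ is the first place where $z$ differs from its periodic left tail. Hence the first free edges of $z$ and $zg$ are at distance at most $R$, and likewise for the last. The first and last letters of the word representing $z$ determine its two tails. The action of $g$ is therefore local: apply the block code, and add or delete at most $R$ letters at each end.

Finally let $1\ne g\in\operatorname{Aut}(Y_A)$. By density there is $(x,y)\in Z_P$ with $xg\ne x$ and $y\sigma^p\ne y$. The point $y$ is not periodic, since it is asymptotic to a point of period $p$. Thus $(xg,y)$ is not in the orbit of $(x,y)$. So $g\mapsto g\times1$ embeds $\operatorname{Aut}(Y_A)$ in $\operatorname{Loc}(\mathcal A)$, and Lemma 4.1 applies. ∎

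### 4.3. The quotient by the shift

**Lemma 4.4.** *For every sofic shift $Y$ there is a sofic shift $Y'$ such that $\operatorname{Aut}(Y)/\langle\sigma\rangle$ embeds in $\operatorname{Aut}(Y')$.*

*Proof.* If $Y$ is finite, take for $Y'$ a large finite set of fixed points. Suppose $Y$ is infinite. We first find a homomorphism $\varphi:\operatorname{Aut}(Y)\to\mathbb Z$ with $\sigma\varphi\ne0$. By Theorem 2.2(a), we may assume for this that $Y$ is of finite type. It suffices to define $\varphi$ on a subgroup of finite index containing $\sigma$. Indeed $\sigma$ is central, so the transfer multiplies its image by the index.

If $Y$ has an infinite irreducible component, pass to the stabiliser of that component. The action on the Perron eigenline of its dimension group is a homomorphism to the positive reals. It has finitely generated image and sends $\sigma$ to the Perron eigenvalue, which exceeds $1$; see [6] and [5, Section 4]. This gives $\varphi$.

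Otherwise all components are cycles. Choose two distinct cycles joined by a path, such that no path between them meets a third cycle. The orbits running from the first to the second form a finite non-empty set. A subgroup of finite index preserves one of these infinite orbits and acts on it by translations. This again gives $\varphi$.

We may assume $d=\sigma\varphi>0$. Let $Y'=Y\times\{1,\dots,d\}$ be the tower of height $d$ over the original $Y$. It is sofic, and its shift satisfies $(\sigma')^d=\sigma\times1$. The homomorphism $g\mapsto(g\times1)(\sigma')^{-g\varphi}$ has kernel exactly $\langle\sigma\rangle$. ∎

## 5. From $\operatorname{Loc}_2$ to a commutator subgroup

This section proves the following.

**Proposition 5.1.** *The group $\operatorname{Loc}_2$ embeds in the commutator subgroup of $\operatorname{Loc}_\Omega$.*

For a group $G$, let $G^\circ$ be the subgroup generated by all commutators and involutions. If $g\in G^\circ$, then $g^2\in[G,G]$.

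The Steinberg group $\operatorname{St}_m(\mathbb Z)$, for $m\ge3$, has generators $x_{ij}$ with $i\ne j$ and relations
$$x_{ij}x_{kl}=x_{kl}x_{ij}\quad(j\ne k,\ i\ne l),\qquad x_{ij}x_{jk}=x_{jk}x_{ik}x_{ij}\quad(i,j,k\text{ distinct}).$$
It is perfect. Sending $x_{ij}$ to the elementary matrix $E_{ij}$ maps it onto $\operatorname{SL}_m(\mathbb Z)$, with kernel of order $2$ [12, Theorem 10.1].

A *chain* is a finite sequence of moves, inverses of moves, and renamings of edges, on a fixed vertex set. It is *closed* if it ends where it began.

**Lemma 5.2.** *Let $g\in\operatorname{Loc}(\mathcal B)$ be induced by a closed chain of balanced networks, in each of which $c$ and all entries of $\alpha$ and $\beta$ are at least $2$. Then $\bar g^{\,2}\in\operatorname{Loc}(\overline{\mathcal B})^\circ$.*

*Proof.* Work in the groupoid of networks and local bijections, modulo the normal subgroupoid generated by permutations of parallel edges. There a move does not depend on which edge $i\to j$ is used. The elements killed in a vertex group are products of involutions.

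*Step 1: relations between moves.* Let $e:i\to j$ and $e':k\to l$ be distinct edges. Whenever the moves along them are defined, we have
$$\begin{aligned}
R_{ij}R_{kl}&=R_{kl}R_{ij}&&\text{if } j\ne k,\ i\ne l,\\
R_{jl}R_{ij}&=R_{ij}R_{il}R_{jl}&&\text{if } j=k,\ i\ne l,\\
R_{ij}C_{kl}&=C_{kl}R_{ij}.
\end{aligned}\tag{3}$$
The mirror images of the first two relations hold for column moves.

To check (3), describe the final edges as paths in the original edge set $E$, keeping only products that are paths.

* In the first relation, both sides replace $e$ by $eE$ and $e'$ by $e'E$.
* In the second, make $R_{il}$ along $ee'$. Both sides replace $e'$ by $e'E$, and $e$ by $e(E\setminus\{e'\})\cup ee'E$.
* In the third, both sides give the edge set $(E\setminus\{e,e'\})\cup eE\cup Ee'\cup eEe'$.

*Step 2: a family containing the closures.* Let $U$ be the inner vertex set of $\mathcal B$, and put $m=|U|+1$. Adding an inner vertex with two edges from the source and two to the sink, in place of four direct edges, is unnecessary in our application, where $|U|\ge3$; so we assume, and shall only use, the case $m\ge3$.

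Consider networks with inner vertex set $U\cup\{\iota,\tau\}$. Order the rows as $(U,\iota\mid\tau\mid\text{source})$ and the columns as $(U,\tau\mid\iota\mid\text{sink})$. For $S\in\operatorname{GL}_m(\mathbb Z)$, a column $x$ and a row $y$, put
$$D(S,x,y)=\begin{pmatrix}S+xy&x&x\\ y&1&1\\ 2y&2&0\end{pmatrix}.$$
Call the triple $(S,x,y)$ *admissible* if $x,y\ge0$ and this is the matrix of a network having at least two edges from $\iota$ to each other inner vertex, and at least two edges to $\tau$ from each other inner vertex. For fixed $S$, the triple is admissible once all entries of $x$ and $y$ are large.

The closures of the networks in our chain are admissible, with $x$ and $y$ the unit vectors at $\iota$ and $\tau$. Here $S$ is invertible because the inner block has determinant $\pm\det S$.

For $i,j\in U\cup\{\iota\}$, the move $R_{ij}$ sends $(S,x,y)$ to $(E_{ij}S,E_{ij}x,y)$. For $i,j\in U\cup\{\tau\}$, the move $C_{ij}$ sends it to $(SE_{ij},x,yE_{ij})$. Call these the *ordinary* moves. All the moves of our chain become ordinary moves of the closures.

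The moves $R_{i\tau}$ and $C_{\iota j}$ fix $S$ and add $1$ to one entry of $x$ or $y$. Call these *shears*. They are defined at every admissible triple, preserve admissibility, and decrease no entry of the matrix.

*Step 3: forgetting $x$ and $y$.* By (3) the shears commute. Any two admissible triples with the same $S$ can be sheared to a common one. So shears identify all such triples consistently with a single object, which we call $S$.

Again by (3), a shear followed by an ordinary move equals that move followed by shears, provided the move was already defined before the shear. Admissibility supplies distinct edges when the last relation of (3) needs them. Consequently all instances of $R_{ij}$ between admissible triples, starting from a given $S$, define the same morphism $S\to E_{ij}S$. There is such an instance for every $S$: take $x$ and $y$ large. The same holds for $C_{ij}$.

For large $x$ and $y$, all the moves in (3) are defined. Hence the morphisms $R_{ij}$ satisfy the Steinberg relations, up to reversing the order of multiplication. So do the $C_{ij}$, and the two families commute.

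Let $\operatorname{St}_m(\mathbb Z)\times\operatorname{St}_m(\mathbb Z)$ act on $\operatorname{GL}_m(\mathbb Z)$ by row and column operations. Let $\Gamma$ be the stabiliser of the matrix $S$ belonging to $\overline{\mathcal B}$. We have obtained a homomorphism
$$\Gamma\longrightarrow\operatorname{Loc}(\overline{\mathcal B})/\operatorname{Loc}(\overline{\mathcal B})^\circ$$
whose image contains the class of $\bar g$. Since $S$ is invertible, $\Gamma$ projects onto the first factor, with kernel of order $2$. That factor is perfect, so the abelianisation of $\Gamma$ has order at most $2$. The lemma follows in the case $m\ge3$. ∎

*Proof of Proposition 5.1.* Let $\mathcal N$ consist of three petals of type $(2,1)$ and six direct edges. It is trim and balanced. By $(*)$, its language consists of three copies of $X_2^+$ and six further words. Let $\operatorname{Loc}_2$ act on the first copy. We claim that
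$$\bar f^{\,2}\in\operatorname{Loc}(\overline{\mathcal N})^\circ\qquad\text{for all } f\in\operatorname{Loc}_2. \tag{4}$$

Fix $f$. By Lemma 3.2 and Theorem 2.2(c), there is a closed chain of graphs $A_0,A_1,\dots,A_l=A_0$ which acts on circular words as $T_f$ does. Here $A_0$ is one vertex with loops $0,1$, together with enough isolated vertices to accommodate all those that are created. If the two loops end up at the wrong vertex, we move them back through the two-vertex graph with one edge in one direction and two in the other. Each $A_t-I$ is invertible over $\mathbb Z$.

We turn this into a chain of networks. A row move along an edge from the source adds a row of $A_t-I$ to $\alpha$. A column move along an edge to the sink adds a column of $A_t-I$ to $\beta$. These moves leave the inner graph unchanged, and change $c$ by an amount independent of $c$.

Every unit vector is an integer combination of the rows of $A_t-I$, and also of its columns. So there is $K\ge2$ with the following property for every $t$: given enough direct edges, any two pairs $(\alpha,\beta)$ with entries at least $K$ are joined by such moves and their inverses, through pairs with entries at least $2$.

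For each step between $A_t$ and $A_{t+1}$, set all entries of $\alpha$ and $\beta$ equal to $K$ at the end from which the step is a forward move. The entries at the other end are then at least $K$. Join consecutive steps, cyclically, as just described. If the initial $c$ is large, then $c\ge2$ throughout. It returns to its initial value, because the value of the network is invariant.

Choose $c$ large and of suitable parity. We can then add two petals of types $(i,2)$ and $(i',2)$, with $i,i'\ge2$, to make all the networks balanced. We now have a closed chain as in Lemma 5.2, with at least three inner vertices. It induces some $g\in\operatorname{Loc}(\mathcal B)$, which fixes all paths through the two added petals.

The network $\mathcal B$ has three petals. Since its value is $0$, the number of paths avoiding them is the sum of the products $ij$ over their types $(i,j)$. Hence $(*)$ gives a local bijection $L(\mathcal B)\to L(\mathcal N)$ which copies the loops. Let it carry $g$ to $g'\in\operatorname{Loc}(\mathcal N)$.

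The element $g'f^{-1}$ fixes all but finitely many words outside the first copy of $X_2^+$. Up to a finitely supported permutation, it is therefore an element of $\operatorname{Loc}_2$, and this element acts trivially on circular words. By Theorem 2.1(b) and Lemma 3.1, $g'f^{-1}$ is a product of involutions. Lemma 5.2 now gives (4).

By Lemma 4.1, $\operatorname{Loc}(\overline{\mathcal N})\cong\operatorname{Loc}_2$. So $f\mapsto\bar f$ is an injective endomorphism of $\operatorname{Loc}_2$ with $\bar f^{\,4}\in[\operatorname{Loc}_2,\operatorname{Loc}_2]$ for all $f$. Let $\bar f$ act simultaneously on four disjoint two-letter subsets of $\Omega$. This embeds $\operatorname{Loc}_2$ in $\operatorname{Loc}_\Omega$. The four copies of $\bar f$ are conjugate by permutations of letters, so their product lies in the commutator subgroup. ∎

## 6. Weights and the groups containing $\mathcal L_{n,1}$

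A *weight* on a finite alphabet $\Sigma$ is a function $\Sigma\to\mathbb Z_{>0}$, extended additively to words. Let $\mathcal E\le\operatorname{Loc}_\Omega$ be generated by all $f\in\operatorname{Loc}(\Sigma^+)$, with $\Sigma\subset\Omega$ finite, which preserve some weight. Different generators may preserve different weights.

### 6.1. Commutators lie in $\mathcal E$

**Lemma 6.1.** *For every finite $\Sigma\subset\Omega$ with $|\Sigma|\ge2$, we have $\mathcal V(\Sigma)\le\mathcal E$.*

*Proof.* Consider a prefix swap $(x\ y)$, and take two new letters $z,z'$. On $(\Sigma\cup\{z\})^+$ it acts as the product of the prefix swap $(x\ y)$ for this larger alphabet and the map exchanging all occurrences of $zx$ and $zy$.

The first factor is $(x\ z)(y\ z)(x\ z)$. Since $\{zx,zy,z'\}$ is non-overlapping, the second is likewise a product of the exchanges $zx\leftrightarrow z'$ and $zy\leftrightarrow z'$. Each of these maps exchanges a word with a letter not occurring in it, and so preserves a weight. Suffix swaps are symmetric. ∎

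**Lemma 6.2.** *If $f\in\operatorname{Loc}(\Sigma^+)$ and $t$ is a permutation of $\Sigma$, then $ftf^{-1}\in\mathcal E$.*

*Proof.* We may assume $|\Sigma|\ge2$. Let $f$ have rule $\lambda$ and radius $k$. Write $t=t_0t_1$, where $t_1$ applies $t$ to the letters within distance $N$ of an end of the word, and $t_0$ applies it to the others. Lemma 3.1 gives $ft_1f^{-1}\in\mathcal V(\Sigma)\le\mathcal E$.

It remains to treat $g=ft_0f^{-1}$. This map preserves $|wf|$. If $N$ is large, it also fixes all words of length at most $6k$, and preserves the first $3k$ and last $3k$ letters of every other word.

If the window $w_{i-k}\cdots w_{i+2k-1}$ lies inside $w\in\Sigma^+$, put
$$\theta_i(w)=|\lambda_i(w)\cdots\lambda_{i+k-1}(w)|.$$
Otherwise put $\theta_i(w)=1$. These numbers depend only on the window, and lie in $\{1,\dots,Q\}$ for some $Q$. When $|w|>6k$, the sum of $\theta_i(w)$ over the windows inside $w$ equals $k|wf|$ minus a quantity determined by the first and last $3k$ letters. So $g$ preserves this sum for every $w$.

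Enlarge $\Sigma$ within $\Omega$ to $\Sigma\times\mathbb Z/Q$, identifying $\Sigma$ with $\Sigma\times\{0\}$. Let $h$ add $\theta_i$, evaluated on the word of first coordinates, to the second coordinate of the $i$th letter. It is a length-preserving local bijection, so $h\in\mathcal E$. Let the weight $\omega(a,j)$ be the representative of $j$ in $\{1,\dots,Q\}$.

For a word $w$ over the larger alphabet, $\omega(wh)$ is a sum of terms, each determined by a window of length $3k$. The windows inside a $\Sigma$-run contribute the sum considered above. Every other window meets each $\Sigma$-run only in its first or last $3k$ letters. Thus neither contribution changes when $g$ is applied to the runs, and $\omega(wgh)=\omega(wh)$. Hence $h^{-1}gh$ preserves $\omega$, and $g\in\mathcal E$. ∎

**Proposition 6.3.** *The group $\mathcal E$ contains the commutator subgroup of $\operatorname{Loc}_\Omega$.*

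*Proof.* This is the standard displacement argument. Let $f_1,f_2\in\operatorname{Loc}(\Sigma^+)$. Choose copies $\Sigma_1,\Sigma_2$ of $\Sigma$ so that all three alphabets are disjoint, and let the involution $t_i$ exchange $\Sigma$ with $\Sigma_i$. By Lemma 6.2, applied to their union, $f_i(t_if_i^{-1}t_i)\in\mathcal E$. The bracketed factor lies in $\operatorname{Loc}(\Sigma_i^+)$. So the commutator of these two elements is $[f_1,f_2]$. ∎

### 6.2. Two weights simulate all weights

**Proposition 6.4.** *Let $T\in\mathcal O_n\setminus\mathcal L_n$ and $H_T=\langle\mathcal L_{n,1},T\mathcal L_{n,1}T^{-1}\rangle$. There is an infinite non-overlapping set $\Omega\subset X_n^+$ such that $f\mapsto T_{\hat f}$ embeds $\mathcal E\le\operatorname{Loc}_\Omega$ in $H_T$.*

*Proof.* Put $u(w)=|w|$ and $v(w)=|[w]T|$. Let $T$ be synchronizing at level $k\ge1$. Then $v(w)$ is a sum, over the positions of $[w]$, of a function of the current letter and the preceding $k$ letters.

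The ratio $v/u$ is not constant. Otherwise, by considering the image and the preimage of a circular word of length one, both the constant and its reciprocal would be integers. This would give $T\in\mathcal L_n$.

Choose words $w_1,w_2$ with different ratios. Put $z=(10)^k$ and $y_i=w_i^Mz$, and write $u_i=u(y_i)$ and $v_i=v(y_i)$. For large $M$ the ratios $v_i/u_i$ still differ, so we may assume
$$D=u_1v_2-u_2v_1>0.$$

Fix $K>D+u_1+u_2$. Let $\mathcal C$ consist of the words $0^Kx1^K$ in which $x$ begins with $1$, ends with $0$, and contains neither $0^K$ nor $1^K$. This set is non-overlapping, and the number of its words of length $l$ tends to infinity with $l$. We regard $u$ and $v$ as weights on its finite subsets.

*Claim 1. If $\Sigma\subset\mathcal C$ is finite and $f\in\operatorname{Loc}(\Sigma^+)$ preserves $u$ or $v$, then $T_{\hat f}\in H_T$.*

All words of $\mathcal C$ have the same first $k$ and last $k$ letters. Hence replacing a run in a circular word by another run of equal $v$-weight does not change $v$. If the whole circular word is a concatenation $w$ of elements of $\Sigma$, apply $f$ to $w^j$, divide the weights by $j$, and let $j\to\infty$. The same reasoning applies to $u$.

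So $T_{\hat f}$ preserves $u$ or $v$ on circular words. It therefore lies in $\mathcal L_n$ or in $T\mathcal L_nT^{-1}$. It also lies in the normal subgroup $\mathcal O_{n,1}$, which proves the claim.

*Claim 2. For every sufficiently large multiple $l$ of $D$, there are words in $\mathcal C$ of lengths $l$ and $l+D$ with equal $v$-weight.*

Choose $0\le e<D$ so that $D$ divides $u_0=2K+e+2k$. For $i,j\ge0$, the word
$$0^K1^ez\,y_1^iy_2^j\,1^K$$
lies in $\mathcal C$. Each of its factors $y_1,y_2$ is preceded by $z$ and ends in $z$. So its pair of weights is $(u_0,v_0)+i(u_1,v_1)+j(u_2,v_2)$, for a constant $v_0$.

Let $s,t$ be integers with $sv_1/u_1\le t\le sv_2/u_2$. Taking $i=sv_2-tu_2$ and $j=tu_1-sv_1$ gives the pair $(u_0+Ds,\,v_0+Dt)$. For large $s$, one value of $t$ is allowed for both $s$ and $s+1$. This proves the claim.

Let $\Omega$ consist of the words of $\mathcal C$ whose lengths are multiples of $D$ large enough for Claim 2. Any two of them are joined by a sequence in $\Omega$ in which consecutive words have equal $u$-weight or equal $v$-weight. By Claim 1, every finitely supported permutation of $\Omega$ maps into $H_T$.

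Now let $f\in\operatorname{Loc}(\Sigma^+)$, with $\Sigma\subset\Omega$, preserve an arbitrary weight $\omega$. For a large multiple $N$ of $D$, there is a finitely supported permutation $\pi$ of $\Omega$ with $u(a\pi)=N\omega(a)$ for all $a\in\Sigma$. Then $\pi^{-1}f\pi$ preserves $u$, so $f$ maps into $H_T$. Injectivity follows from Lemma 3.3. ∎

## 7. Applications

*Proof of Theorems 1.1 and 1.2.* Let $G$ be $\operatorname{Aut}(Y)$ or $\operatorname{Aut}(Y)/\langle\sigma\rangle$, and let $T\in\mathcal O_n\setminus\mathcal L_n$. Such elements $T$ exist: exchange two non-overlapping words of different lengths. Lemma 4.4 and Propositions 4.3, 5.1, 6.3 and 6.4 give
$$G\hookrightarrow\operatorname{Loc}_2\hookrightarrow[\operatorname{Loc}_\Omega,\operatorname{Loc}_\Omega]\le\mathcal E\hookrightarrow H_T\le\mathcal O_{n,1}.$$
By (1), the last embedding factors through $\operatorname{Aut}(G_{n,r})$. This proves Theorem 1.1 and the first assertion of Theorem 1.2. It also shows that (a) implies (b) and (c).

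Next let $Y\subset\{0,1,2\}^{\mathbb Z}$ be defined by forbidding $10$ and $20$. Thompson's group $V$ acts on $\{1,2\}^{\mathbb N}$ by prefix replacements $xy\mapsto x'y$. It acts faithfully by automorphisms of $Y$, sending $\cdots00xy$ to $\cdots00x'y$ with $y$ kept in place, and fixing all other points. Since $V$ is infinite and simple, it is not residually finite, and it meets $\langle\sigma\rangle$ trivially. So each of (b) and (c) implies (d).

Finally, (d) implies (a) because $\mathcal L_n$ is residually finite. ∎

*Proof of Corollary 1.3.* Maximality is the equivalence of (a) and (d). A group with a residually finite subgroup of finite index is residually finite, which gives the assertion about indices. If $T\notin\mathcal L_n$ normalised $\mathcal L_{n,r}$, then $H_T$ would lie in $\mathcal L_{n,r}$. This is impossible, since $H_T$ contains $V$. ∎

*Proof of Corollary 1.4.* Let $Y_B$ be an infinite irreducible edge shift, and choose two distinct first-return loops at a vertex of $B$. Substitute them for $0$ and $1$ in a non-overlapping set of three binary words. We obtain a non-overlapping set of three closed paths at that vertex. Let $\Sigma$ consist of two of them.

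For $f\in\operatorname{Loc}(\Sigma^+)\cong\operatorname{Loc}_2$, apply Lemma 3.2 to $\hat f$ over the alphabet of edges of $B$. The resulting flow equivalence restricts to one of $Y_B$. The mapping class group acts faithfully on periodic orbits [5, Theorem 3.1], so this defines a homomorphism from $\operatorname{Loc}_2$. It is injective by the argument of Lemma 3.3, with the third path as $z$. Proposition 4.3 and Lemma 4.4 complete the proof. ∎

## References

1. J. Belk, C. Bleak, P. J. Cameron and F. Olukoya, *Automorphisms of shift spaces and the Higman–Thompson groups: the two-sided case*, arXiv:2006.01466.
2. C. Bleak, P. Cameron, Y. Maissel, A. Navas and F. Olukoya, *The further chameleon groups of Richard Thompson and Graham Higman: automorphisms via dynamics for the Higman groups $G_{n,r}$*, arXiv:1605.09302.
3. M. Boyle, *Flow equivalence of shifts of finite type via positive factorizations*, Pacific J. Math. 204 (2002), 273–317.
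4. M. Boyle, T. M. Carlsen and S. Eilers, *Flow equivalence and isotopy for subshifts*, arXiv:1511.03478.
5. M. Boyle and S. Chuysurichay, *The mapping class group of a shift of finite type*, arXiv:1704.03916.
6. M. Boyle, D. Lind and D. Rudolph, *The automorphism group of a shift of finite type*, Trans. Amer. Math. Soc. 306 (1988), 71–114.
7. M. Boyle and J. B. Wagoner, *Positive algebraic K-theory and shifts of finite type*, in *Modern dynamical systems and applications*, Cambridge University Press, 2004, 45–66.
8. J. Franks, *Flow equivalence of subshifts of finite type*, Ergodic Theory Dynam. Systems 4 (1984), 53–66.
9. K. H. Kim and F. W. Roush, *On the automorphism groups of subshifts*, Pure Math. Appl. Ser. B 1 (1990), 203–230.
10. W. Krieger, *On sofic systems I*, Israel J. Math. 48 (1984), 305–330.
11. D. Lind and B. Marcus, *An introduction to symbolic dynamics and coding*, Cambridge University Press, 1995.
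12. J. Milnor, *Introduction to algebraic K-theory*, Princeton University Press, 1971.
13. F. Olukoya, *An automata theoretic proof that $\operatorname{Out}(T)\cong\mathbb Z/2\mathbb Z$ and some embedding results for $\operatorname{Out}(V)$*, arXiv:2003.14372.
14. F. Olukoya, *Automorphisms of the two-sided shift and the Higman–Thompson groups III: extensions*, arXiv:2407.18720.
15. W. Parry and D. Sullivan, *A topological invariant of flows on 1-dimensional spaces*, Topology 14 (1975), 297–299.
16. V. Salo, *Veelike actions and the MCG of a mixing SFT*, arXiv:2103.15505.
17. K. Thomsen, *On the future cover of a sofic shift*, arXiv:2512.01368.
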